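\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[Thm]{Definition}
\newtheorem{con}{Conjecture}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\La{\Lambda}
\def\la{\lambda}

\begin{document}
\title{A short proof of Fuglede's conjecture for cyclic groups of order $pqrs$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiss, Malikiosis, Somlai and Vizer proved that spectral sets and tiles coincide in a cyclic group whose order is a product of four distinct primes. Tan and Zhang recently extended this to all square-free orders.

We give a simpler, self-contained proof of both results. It keeps the outline of Tan and Zhang, but replaces their analysis of block Gram matrices by one application of Parseval's identity.
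\end{abstract}

\section{Introduction}

In 1974 Fuglede \cite{F} conjectured that a bounded set $\Omega\subset\R^d$ of positive measure tiles $\R^d$ by translations exactly when $L^2(\Omega)$ has an orthogonal basis of exponentials. Tao \cite{Tao} disproved this for $d\ge5$ by lifting an example from a finite group. Both implications are now known to fail for $d\ge3$ \cite{FMM,KM} and, by a recent preprint \cite{Zh26}, for $d=2$. The problem on the line is tied to its analogue in the cyclic groups $\Z_N$ (see \cite{DL}), which we now recall.

\begin{de}
Let $S\subseteq\Z_N$ be nonempty and put $\xi=\exp(2\pi\mathrm{i}/N)$.

\smallskip
$\bullet$ $S$ is \emph{spectral} if, for some $\La\subseteq\Z_N$, the functions $e_\la(z)=\xi^{\la z}$ with $\la\in\La$ form an orthogonal basis of $\C^S$. Then $|\La|=|S|$, and $\La$ is called a \emph{spectrum} of $S$.

\smallskip
$\bullet$ $S$ is a \emph{tile} if, for some $T\subseteq\Z_N$, addition maps $S\times T$ bijectively onto $\Z_N$. This is written $S\oplus T=\Z_N$.
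\end{de}

\begin{con}\label{conj}
The spectral subsets of $\Z_N$ are exactly its tiles.
\end{con}

For square-free $N$, \L aba and Meyerowitz observed that Tijdeman's dilation theorem \cite{Tij} makes every tile spectral; see \cite[Section 4]{Shi}. The difficulty lies in the converse. We list some known cases for context; none of them is used below.

\begin{Thm}
Let $p,q,r$ denote distinct primes. Conjecture \ref{conj} holds for
\begin{enumerate}[(1)]
\item $N=p^a$ \cite{La}, $N=p^aq$ \cite{MK}, $N=p^aq^2$ \cite{KMSV20} and, by the preprint \cite{SW}, $N=p^aq^b$;
\item $N=pqr$ \cite{Shi}, $N=p^2qr$ \cite{So23} and $N=p^aqr$ \cite{Zh22}.
\end{enumerate}
\end{Thm}

Our subject is the following theorem of Kiss, Malikiosis, Somlai and Vizer.

\begin{Thm}[\cite{KMSV}]\label{main}
If $p,q,r,s$ are distinct primes, then a nonempty subset of $\Z_{pqrs}$ is spectral if and only if it is a tile.
\end{Thm}

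The original proof is a long case analysis, which rests on the three-prime case, the cube rule and the structure of vanishing sums of roots of unity. Somlai \cite{So26} later treated square-free orders with rapidly growing prime factors, and Tan and Zhang \cite{TZ} settled all square-free orders. Theirs is the simplest earlier proof of Theorem \ref{main} that we know, and the closest to ours. They remove the odd primes $p\nmid|S|$ one at a time and deal with the prime $2$ by parity. To remove $p$, they form $p$ Gram matrices and show, by comparing coefficients over a cyclotomic field, that these have a common off-diagonal block part. A rigidity lemma for block matrices then gives a quadratic relation for this part, which makes it divisible by every power of $p$.

We keep this outline, together with the idea of playing a quadratic relation against divisibility by $p$. Our contribution is a direct proof of the removal step, which carries the whole difficulty (Lemma \ref{key}). Given two points of a spectrum with different residues modulo $p$, we move both to a \emph{third} residue and write down Parseval's identity. Every unwanted term is zero, and taking a greatest common divisor finishes the argument. No Gram matrices, coefficient comparison or rigidity lemma are needed. Beyond elementary algebra, we use only the irreducibility of cyclotomic polynomials over $\Q$.

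The number of primes plays no role, so we prove the theorem for every square-free $N$. The Appendix, which is not needed for this, shows that the same argument also works when $p^2\mid N$, a case excluded in \cite[Theorem 2.3]{TZ}.

\section{Preliminaries; Layers and dilations}

Throughout, $S\subseteq\Z_N$ has $n\ge1$ elements, $m_S(X)=\sum_{z\in S}X^z$ is its mask polynomial (with exponents in $\{0,\dots,N-1\}$), and
\[
f(x)=m_S(\xi^x)=\sum_{z\in S}\xi^{xz}\in\Z[\xi]\qquad(x\in\Z_N).
\]

\subsection{Basic facts on spectra}

$\bullet$ In $\C^S$ we have $\langle e_x,e_y\rangle=f(x-y)$. So an $n$-element set $\La$ is a spectrum of $S$ if and only if $f(\la-\mu)=0$ for all distinct $\la,\mu\in\La$. In that case Parseval's identity reads
\begin{equation}\label{parseval}
n\,f(x-y)=\sum_{\nu\in\La}f(x-\nu)\,f(\nu-y)\qquad\text{for all }x,y\in\Z_N.
\end{equation}

$\bullet$ If $\La$ is a spectrum of $S$, then the square matrix $n^{-1/2}(\xi^{\la z})_{\la\in\La,\,z\in S}$ has orthonormal rows, hence orthonormal columns. Thus
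\begin{equation}\label{dual}
\sum_{\la\in\La}\xi^{\la(z-z')}=0\qquad\text{for all distinct }z,z'\in S.
\end{equation}

$\bullet$ Roots of unity of equal order are conjugate over $\Q$, and $m_S\in\Z[X]$. Therefore
\begin{equation}\label{galois}
\text{if $x,y\in\Z_N$ have the same order and $f(x)=0$, then $f(y)=0$.}
\end{equation}

\subsection{Layers in cyclic groups of square-free order}

$\bullet$ Let $p$ be a prime factor of a square-free $N$. We identify $x\in\Z_N$ with the pair $(x\bmod N/p,\ x\bmod p)\in\Z_{N/p}\times\Z_p$ and call the second coordinate the \emph{layer} of $x$. If $x$ has first coordinate $d$, then summing a geometric series gives
\begin{equation}\label{line}
\sum_{t\in\Z_p}f(d,t)=\sum_{z\in S}\xi^{xz}\sum_{j=0}^{p-1}\xi^{jzN/p}
=p\sum_{z\in S,\ p\mid z}\xi^{xz}\ \in\ p\,\Z[\xi].
\end{equation}

\subsection{Two dilation lemmata}

$\bullet$ The first lemma is the elimination theorem \cite[Theorem 2.3]{TZ} for square-free orders, restated in terms of dilations and given a new proof.

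\begin{lem}\label{key}
Let $N$ be square-free and let $p$ be an odd prime with $p\mid N$ and $p\nmid n$. If $\La$ is a spectrum of $S$, then so is $p\La$.
\end{lem}

\begin{proof}
Put
\[
D=\{a-b:\ (a,i),(b,j)\in\La,\ i\ne j\}\subseteq\Z_{N/p}.
\]
For $d\in D$, the elements $(d,t)$ with $t\ne0$ all have the same order, and one of them lies in $\La-\La$. By \eqref{galois},
\begin{equation}\label{zeros}
f(d,t)=0\qquad\text{for all }d\in D,\ t\neq0.
\end{equation}
Hence $f(d,0)\in p\,\Z[\xi]$ by \eqref{line}. We claim that in fact $f(d,0)=0$ for all $d\in D$.

Take $(a,i),(b,j)\in\La$ with $i\ne j$. As $p\ge3$, there is a third layer $k\notin\{i,j\}$. Apply \eqref{parseval} to $x=(a,k)$ and $y=(b,k)$. The term of $\nu=(c,l)\in\La$ is
\[
f(a-c,\,k-l)\,f(c-b,\,l-k).
\]
Since $l$ differs from $i$ or from $j$, at least one of $a-c$ and $c-b$ is in $D$. So by \eqref{zeros} the term vanishes unless $l=k$, and in that case both are in $D$. This leaves
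\begin{equation}\label{third}
n\,f(a-b,0)=\sum_{c:\ (c,k)\in\La}f(a-c,0)\,f(c-b,0),\qquad\text{with all } a-c,\ c-b\in D.
\end{equation}

Suppose the claim is false. Expand the numbers $f(d,0)$, $d\in D$, in a $\Z$-basis of $\Z[\xi]$, and let $g\ge1$ be the greatest common divisor of all the coefficients that occur. By \eqref{third}, every $nf(d,0)$ lies in $g^2\Z[\xi]$. Hence $g^2\mid ng$, that is, $g\mid n$. But $p\mid g$ and $p\nmid n$. This proves the claim.

Now $f(a-b,0)=0$ for any two distinct points $\la=(a,i)$ and $\mu=(b,j)$ of $\La$: by the claim if $i\ne j$, and by orthogonality if $i=j$. The element $p\la-p\mu=(p(a-b),0)$ has the same order as $(a-b,0)$, so $f(p\la-p\mu)=0$. As $f(0)\ne0$, this also shows $|p\La|=n$.
\end{proof}

For comparison, summing \eqref{third} over the $p-2$ choices of $k$ gives, up to scaling and duality, the relation that is derived from block matrices in \cite[Lemma 2.2]{TZ}.

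\medskip
$\bullet$ The second lemma is due to Tijdeman \cite{Tij}. For completeness we include the proof of Coven and Meyerowitz \cite[Lemma 3.1]{CM}.

\begin{lem}\label{tij}
If $S\oplus T=\Z_N$ and $p$ is a prime with $p\nmid n$, then $|pS|=n$ and $pS\oplus T=\Z_N$.
\end{lem}

\begin{proof}
In $\Z[X]/(X^N-1)$ we have $m_Sm_T=U$ and $m_SU=nU$, where $U=1+X+\dots+X^{N-1}$. Hence
\[
m_S(X^p)\,m_T(X)\equiv m_S(X)^p\,m_T(X)=n^{p-1}U\equiv U\pmod p.
\]
The $N$ coefficients on the left are nonnegative integers congruent to $1$ modulo $p$, and their sum is $n|T|=N$. So each of them equals $1$, which is the assertion.
\end{proof}

\section{The main result and its proof}

Theorem \ref{main} is contained in the case $N=pqrs$ of the following statement, which is \cite[Theorem 1.1]{TZ}.

\begin{Thm}
Let $N$ be square-free and let $S\subseteq\Z_N$ have $n\ge1$ elements. The following are equivalent.
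\begin{enumerate}[(i)]
\item $S$ is spectral.
\item $S$ is a tile.
\item $n\mid N$, and $S$ is a complete system of residues modulo $n$.
\end{enumerate}
\end{Thm}

\noindent\textit{Proof.}
If (iii) holds, then $S\oplus n\Z_N=\Z_N$. Moreover $\frac Nn\Z_N$ is a spectrum of $S$, because $f(jN/n)=\sum_{z=0}^{n-1}\exp(2\pi\mathrm{i}jz/n)=0$ whenever $n\nmid j$.

For the converse implications put $m=\gcd(n,N)$. It suffices to show that
\begin{equation}\label{goal}
\text{the elements of $S$ are pairwise incongruent modulo $m$.}
\end{equation}
Indeed, this gives $n\le m$, hence $n=m$, and (iii) follows. Since $N$ is square-free, no prime factor of $N/m$ divides $n$. We prove \eqref{goal} in the two cases
\begin{enumerate}[(I)]
\item $S$ is spectral,
\item $S$ is a tile.
\end{enumerate}

\subsection{Proof of Case (I): \texorpdfstring{$S$}{S} is spectral}

Let $\La$ be a spectrum of $S$, and let $w$ be the product of the odd prime factors of $N/m$. Applying Lemma \ref{key} to these primes in turn shows that $w\La$ is a spectrum of $S$. If distinct $z,z'\in S$ were congruent modulo $m$, then \eqref{dual} would give
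\[
\sum_{\la\in\La}\xi^{\la w(z-z')}=0,\qquad\text{where } wm\mid w(z-z').
\]
If $N=wm$, then all $n$ terms equal $1$. Otherwise $N=2wm$, so $n$ is odd and each term is $\pm1$. In neither case can the sum vanish, which proves \eqref{goal}.

\subsection{Proof of Case (II): \texorpdfstring{$S$}{S} is a tile}

Applying Lemma \ref{tij} to the prime factors of $N/m$ in turn shows that multiplication by $N/m$ is injective on $S$. This is exactly \eqref{goal}. \qed

\appendix
\section{Appendix}

The proof of Lemma \ref{key} extends to arbitrary $N$. The result is a counterpart of Tijdeman's theorem for spectra and odd primes.

\begin{prop}
Let $N$ be any positive integer, let $\La$ be a spectrum of $S\subseteq\Z_N$, and let $p$ be an odd prime not dividing $n=|S|$. Then $p\La$ is a spectrum of $S$.
\end{prop}

\begin{proof}
Decompose $\Z_N=H\oplus P$, where $P$ is the Sylow $p$-subgroup, and write $(h,t)$ for $h+t$. Let $|t|$ denote the order of $t\in P$. Then $|t+t'|\le\max(|t|,|t'|)$, with equality if $|t|\ne|t'|$. Put
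\[
E=\{(h,u):\ (h,t)\in\La-\La\text{ for some $t\in P$ with }|t|>|u|\}.
\]

First, $f(E)\subseteq p\,\Z[\xi]$. Indeed, let $h,u,t$ be as in the definition of $E$, and let $q=|t|$. By \eqref{galois}, the polynomial $m_S(\xi^hX)$ vanishes at every primitive $q$th root of unity. It is therefore divisible in $\Z[\xi][X]$ by the monic polynomial $\Phi_q(X)=\sum_{j=0}^{p-1}X^{jq/p}$. Substituting $X=\xi^u$ shows that $f(h,u)$ is divisible by $\Phi_q(\xi^u)=p$.

Next, take $(a,i),(b,j)\in\La$ and $u\in P$ with $|u|<q=|i-j|$. Put $k=2j-i$. As $p$ is odd, $|k-i|=|k-j|=q$. By \eqref{parseval} with $x=(a,k+u)$ and $y=(b,k)$,
\[
n\,f(a-b,u)=\sum_{(c,l)\in\La}f(a-c,\,k+u-l)\,f(c-b,\,l-k).
\]
If $|l-k|\ge q$, then $|k+u-l|=|l-k|=\max(|i-l|,|l-j|)$. So one of the two arguments has the same order as a nonzero element of $\La-\La$, namely $(a-c,i-l)$ or $(c-b,l-j)$, and the term vanishes by \eqref{galois}. If $|l-k|<q$, then $|k+u-l|<q=|i-l|=|l-j|$, so both arguments lie in $E$. Thus every element of $nf(E)$ is a sum of products of two elements of $f(E)$. If $f$ did not vanish on $E$, the greatest common divisor $g$ of the coefficients of its values there would satisfy $p\mid g$ and $g^2\mid ng$, contradicting $p\nmid n$.

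Finally, let $(h,t)$ be a nonzero element of $\La-\La$. Then $(ph,pt)$ has the same order as $(h,pt)$, which equals $(h,t)$ if $t=0$ and lies in $E$ otherwise. Hence $f(ph,pt)=0$. It follows that $|p\La|=n$ and that $p\La$ is a spectrum of $S$.
\end{proof}

\end{document}
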